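\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{conj}{\sc Conjecture}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title[Two conjectures on Askey-Wilson polynomials]{A short proof of two conjectures on Askey-Wilson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo and Mbouna showed, as Ismail had conjectured, that orthogonal polynomials whose $k$th Askey-Wilson divided differences are orthogonal are Askey-Wilson polynomials, or special or limiting cases of them. We give a short proof, based on a dimension count and a lemma on Wronskians, that covers every $k$ and every limiting case of the operator at once.
\end{abstract}
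\maketitle

\section{Introduction and main result}

Let $0<q<1$, $x=(z+z^{-1})/2$ and $x_\pm=(q^{\pm1/2}z+q^{\mp1/2}z^{-1})/2$. The Askey-Wilson operator $\cD=\cD_q$ and its averaging operator $\cS$ act on polynomials by
\begin{equation}\label{def}
\cD f(x)=\frac{f(x_+)-f(x_-)}{x_+-x_-},\qquad \cS f(x)=\frac{f(x_+)+f(x_-)}{2}.
\end{equation}
The points $x_\pm$ are the two roots $y$ of the symmetric equation
\begin{equation}\label{conic}
x^2+y^2-2\alpha xy-2\beta(x+y)+\delta=0,
\end{equation}
with $2\alpha=q^{1/2}+q^{-1/2}$, $\beta=0$ and $\delta=\alpha^2-1$. As in \cite{M88,MP06}, we use \eqref{def} and \eqref{conic} to define $\cD$ and $\cS$ for other parameters too, here for all $\alpha\geq1$ and $\beta,\delta\in\mathbb{C}$. When $x_+\equiv x_-$, that is, when $(\alpha,\beta,\delta)=(1,0,0)$, this means $\cD=d/dx$ and $\cS=I$.

For $\alpha>1$, any $\beta$, and all but one $\delta$, the operator $\cD$ is $\cD_q$ in an affinely changed variable. The remaining operators are the \emph{limiting cases} of $\cD_q$: the Wilson operator, the symmetric $q$-difference and difference operators, and the derivative. The one-sided forms of these operators differ from them by an affine substitution, which affects nothing below.

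We call $(p_n)_{n\geq0}$ \emph{orthogonal} if $\deg p_n=n$ and there is a linear functional $\bu$ on $\cP=\mathbb{C}[x]$ such that $\langle\bu,p_mp_n\rangle=0$ exactly when $m\neq n$. Positivity is not assumed. We say that a sequence is \emph{of Askey-Wilson type} if its members are multiples of the Askey-Wilson polynomials, or of special or limiting cases of them, affine changes of the variable being allowed. In these terms, Conjectures 24.7.10 and 24.7.11 of Ismail \cite{I05} read as follows.

\begin{conj}\label{C1}
An orthogonal sequence $(p_n)_{n\geq0}$ is of Askey-Wilson type whenever $(\cD p_{n+1})_{n\geq0}$ is orthogonal.
\end{conj}

\begin{conj}\label{C2}
The same holds whenever $(\cD^kp_{n+k})_{n\geq0}$ is orthogonal for some $k\geq1$.
\end{conj}

Write $\cP_n$ for the polynomials of degree at most $n$. To name the polynomials once their second order equation has been found, we use Ismail's analogue of Bochner's theorem \cite[Theorem 20.1.3]{I05}. We need only its nondegenerate case.

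\begin{theorem}\label{T}
Let $\phi\in\cP_2$ and $\psi\in\cP_1$. Suppose that polynomials $y_n$ of exact degree $n$ satisfy
\[
\phi\,\cD^2y_n+\psi\,\cS\cD y_n=\lambda_ny_n\qquad(n\geq0)
\]
with pairwise distinct $\lambda_n$. Then $(y_n)_{n\geq0}$ is of Askey-Wilson type.
\end{theorem}

Ismail states this for $\cD_q$, and the limiting cases follow by continuity. Indeed, for fixed $\phi$ and $\psi$ the $\lambda_n$ are polynomials in $\alpha$, so they stay distinct for all but countably many $\alpha$. The monic $y_n$ then solve triangular systems with nonzero diagonal entries $\lambda_m-\lambda_n$, and so depend continuously on $(\alpha,\beta,\delta)$.

Our aim is a simpler proof of the theorem of Castillo and Mbouna \cite{CM}, whose case $j=0$ settles both conjectures.

\begin{theorem}\label{L}
Let $\cD$ be $\cD_q$ or a limiting case of it. Suppose that $(p_n)_{n\geq0}$ and $(\cD^kp_{n+k})_{n\geq0}$ are orthogonal for some $k\geq1$. Then $(\cD^jp_{n+j})_{n\geq0}$ is of Askey-Wilson type for every $j\geq0$.
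\end{theorem}

For the derivative this goes back to Hahn \cite{H37} and Krall \cite{K36}; later proofs are in \cite{KY00,MR01}. For $\cD_q$, $k=2$ and a positive weight, it is due to Kenfack Nangho and Jordaan \cite{KJ19}. Both \cite{KJ19} and \cite{CM} proceed by elimination among relations derived from two three-term recurrences. This gives second order equations whose coefficients depend on $n$, and that dependence is removed by an argument about zeros. In \cite{CM} the process is then repeated to lower $k$ one unit at a time.

The proof below needs no elimination, no information on zeros, and no orthogonality of the intermediate sequences. The second order operator is obtained as a nonzero solution of four homogeneous linear equations in five unknowns. Lemma \ref{span} then takes us from level $k$ to level $0$ in one step, low degrees included.

From \cite{CM} we keep the reduction to Theorem \ref{T} and the idea of applying $\cD^k$ to the recurrence of $(p_n)$. The Pearson equation on lattices and the recursion \eqref{pair} are standard \cite{FKM11,CMP22}. Deriving a Pearson equation from a three-term structure relation is a familiar device for the derivative \cite{MBP94}. What we add is Lemma \ref{span} and its combination with the dimension count.

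\section{Proof of Theorem \ref{L}}

Put $\mathrm{U}_1=(\alpha^2-1)x+(\alpha+1)\beta$ and $\mathrm{U}_2=(x_+-x_-)^2/4\in\cP_2$, and define the Wronskian
\[
W(f,g)=\cS f\,\cD g-\cD f\,\cS g .
\]
We start from the standard identities
\begin{gather}
\cD(fg)=\cD f\,\cS g+\cS f\,\cD g,\label{prod}\\
\cD\cS=\alpha\,\cS\cD+\mathrm{U}_1\cD^2,\qquad \cS^2=I+\mathrm{U}_1\cS\cD+\alpha\mathrm{U}_2\cD^2,\label{comm}\\
\cD W(f,g)=f\,\cD^2g-g\,\cD^2f,\qquad \cS W(f,g)=f\,\cS\cD g-g\,\cS\cD f.\label{wr}
\end{gather}
They are clear for $d/dx$, and \eqref{prod} is immediate from \eqref{def}. For the others, let $y=x_\pm$. By the symmetry of \eqref{conic}, $x$ is one of $y_\pm$, so
\[
\cS f(y)=f(x)+(\alpha y+\beta-x)\,\cD f(y),\qquad W(f,g)(y)=f(x)\,\cD g(y)-g(x)\,\cD f(y).
\]
Taking the divided difference and the mean of these over $y=x_\pm$ gives \eqref{comm} and \eqref{wr}.

Write $\alpha=\cosh t$, $\alpha_n=\cosh nt$ and $\gamma_n=\sinh nt/\sinh t$, with $\gamma_n=n$ if $t=0$. Then $\cD x^n=\gamma_nx^{n-1}+\cdots$ and $\cS x^n=\alpha_nx^n+\cdots$. In particular, $\cD$ maps $\cP$ onto $\cP$, and $\cD^k$ has kernel $\cP_{k-1}$. By \eqref{prod}, \eqref{comm} and induction,
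\begin{equation}\label{leib}
\cD^k(xf)=\gamma_k\,\cS\cD^{k-1}f+\ell_k\,\cD^kf,
\end{equation}
where $\ell_1=\alpha x+\beta$ and $\ell_{k+1}=\cS\ell_k+\gamma_k\mathrm{U}_1$, so that $\ell_k=\alpha_kx+\text{const}$.

To a pair $(\phi,\psi)\in\cP_2\times\cP_1$ we attach the operators
\[
G=\phi\,\cD+\psi\,\cS,\qquad L=G\cD=\phi\,\cD^2+\psi\,\cS\cD .
\]
By \eqref{prod} and \eqref{comm}, $\cD G=\phi_1\cD^2+\psi_1\cS\cD+\psi'I$, where
\begin{equation}\label{pair}
\phi_1=\cS\phi+\mathrm{U}_1\cS\psi+\alpha\mathrm{U}_2\psi'\in\cP_2,\qquad
\psi_1=\cD\phi+\alpha\cS\psi+\mathrm{U}_1\psi'\in\cP_1 .
\end{equation}
Iterating, we get pairs $(\phi_j,\psi_j)\in\cP_2\times\cP_1$ that depend \emph{linearly} on $(\phi,\psi)$. Their operators $G_j$ and $L_j$ satisfy
\begin{equation}\label{inter}
\cD^jL=(L_j+c_jI)\,\cD^j
\end{equation}
for some constants $c_j$. Also, \eqref{wr} gives Lagrange's identity
\begin{equation}\label{lag}
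f\,Lg-g\,Lf=G\,W(f,g).
\end{equation}
We shall use it twice in the following form.
\begin{itemize}
\item[($*$)] \emph{If $(y_n)$ is orthogonal for $\mathbf{w}$ and $\langle\mathbf{w},Gh\rangle=0$ for all $h\in\cP$, then $L$ is symmetric for $\mathbf{w}$ and every $y_n$ is an eigenfunction of $L$.}
\end{itemize}
Indeed, \eqref{lag} gives $\langle\mathbf{w},fLg\rangle=\langle\mathbf{w},gLf\rangle$. Since $L$ does not raise degrees, $Ly_n$ lies in $\cP_n$ and is orthogonal to $\cP_{n-1}$.

From now on we take $p_n$ monic, so that
\begin{equation}\label{rec}
xp_n=p_{n+1}+B_np_n+C_np_{n-1},\qquad C_n\neq0\quad(n\geq1).
\end{equation}

\begin{lemma}\label{span}
For every orthogonal sequence $(p_n)_{n\geq0}$ and every $k\geq0$, the Wronskians $W(p_m,p_n)$ with $m,n\geq k$ span $\cP$.
\end{lemma}

\begin{proof}
Since $(x_+-x_-)W(f,g)=f(x_-)g(x_+)-f(x_+)g(x_-)$, we have
\[
W(xf,xg)=x_+x_-W(f,g),\qquad W(x^rf,g)+W(f,x^rg)=(x_+^r+x_-^r)W(f,g).
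\]
Both formulas also hold for $d/dx$. By \eqref{conic}, the polynomials $1$, $x_++x_-$ and $x_+x_-$ have exact degrees $0$, $1$ and $2$, so $x_+^2+x_-^2\in\cP_2$ is a linear combination of them. Hence $W(x^2f,g)$ is a linear combination of
\begin{equation}\label{five}
W(f,x^2g),\quad W(xf,xg),\quad W(xf,g),\quad W(f,xg),\quad W(f,g).
\end{equation}

For $i\in\mathbb{Z}$, let $V_i$ be the span of the $p_n$ with $n\geq i$; thus $V_i=\cP$ for $i\leq0$. By \eqref{rec},
\[
xV_i\subseteq V_{i-1},\qquad V_{i-1}=V_i+x^2V_{i+1}.
\]
Let $E(i,j)=E(j,i)$ be the span of the $W(f,g)$ with $f\in V_i$ and $g\in V_j$. If $f\in V_{i+1}$ and $g\in V_{j+2}$, then the five polynomials \eqref{five} lie in $E(i,j)$, and so does $W(x^2f,g)$. As $V_{i-1}=V_i+x^2V_{i+1}$, it follows that
\[
E(i,j)\supseteq E(i-1,j+2)\qquad(i,j\in\mathbb{Z}).
\]
Applying this $k$ times, and then $3k$ times, we obtain
\[
E(k,k)\supseteq E(0,3k)=E(3k,0)=E(3k,-6k)\supseteq E(0,0).
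\]
Finally, $E(0,0)=\cP$ because $W(1,g)=\cD g$.
\end{proof}

We now prove the theorem. Let $\bu$ and $\bv$ be the functionals for which $(p_n)$ and $(Q_n)=(\cD^kp_{n+k})$ are orthogonal.

\medskip\noindent\emph{Step 1: choice of the operator.}
The conditions $\langle\bv,G_kx^i\rangle=0$, $0\leq i\leq3$, are four homogeneous linear equations in the five coefficients of $(\phi,\psi)$. Fix a solution $(\phi,\psi)\neq(0,0)$. We claim that
\begin{equation}\label{pv}
\langle\bv,G_kh\rangle=0\qquad(h\in\cP).
\end{equation}
This holds on $\cP_3$, so it is enough to check it for $h=\cD^{k-1}p_{n+k}$ with $n\geq3$, these polynomials having degrees $4,5,\dots$. By \eqref{leib} and \eqref{rec},
\[
\cD h=Q_n,\qquad \gamma_k\,\cS h=Q_{n+1}+(B_{n+k}-\ell_k)Q_n+C_{n+k}Q_{n-1}.
\]
Thus each term of $G_kh=\phi_k\cD h+\psi_k\cS h$ is some $Q_m$ times a polynomial of degree less than $m$, and \eqref{pv} follows.

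\medskip\noindent\emph{Step 2: from level $k$ to level $0$.}
By \eqref{pv} and ($*$), every $Q_n$ is an eigenfunction of $L_k$. By \eqref{inter}, there are therefore numbers $\lambda_n$ such that
\[
Lp_n-\lambda_np_n\in\ker\cD^k=\cP_{k-1}\qquad(n\geq k).
\]
For $m,n\geq k$, both $p_m$ and $p_n$ are orthogonal to $\cP_{k-1}$, so \eqref{lag} gives
\[
\langle\bu,G\,W(p_m,p_n)\rangle=(\lambda_n-\lambda_m)\langle\bu,p_mp_n\rangle=0 .
\]
By Lemma \ref{span}, $\langle\bu,Gh\rangle=0$ for all $h\in\cP$. Now ($*$) shows that $L$ is symmetric for $\bu$ and that $Lp_n=\lambda_np_n$ for \emph{all} $n\geq0$. By \eqref{inter} again,
\begin{equation}\label{final}
\bigl(\phi_j\cD^2+\psi_j\cS\cD\bigr)\cD^jp_{n+j}=(\lambda_{n+j}-c_j)\,\cD^jp_{n+j}\qquad(j,n\geq0).
\end{equation}

\medskip\noindent\emph{Step 3: the eigenvalues are distinct.}
Write $\phi=ax^2+\cdots$, $\psi=bx+\cdots$ and $d_n=a\gamma_n+b\alpha_n$. Comparing leading coefficients gives $\lambda_0=0$ and $\lambda_n=\gamma_nd_{n-1}$, whence
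\[
\lambda_n-\lambda_m=\gamma_{n-m}\,d_{n+m-1}\qquad(n>m\geq0).
\]
Suppose that $d_{n-1}=0$ for some $n\geq1$, so that $Lp_n=0$. Given $f\in\cP$, choose $g$ with $\cD g=W(p_n,f)$. Then $p_nLf=Lg$ by \eqref{lag}, and the symmetry of $L$ yields
\[
\langle\bu,fL(p_n^2)\rangle=\langle\bu,p_n^2Lf\rangle=\langle\bu,p_nLg\rangle=\langle\bu,gLp_n\rangle=0.
\]
Hence $L(p_n^2)=0$, and the coefficient of $x^{2n}$ shows that $d_{2n-1}=0$ as well. Since $\gamma_m/\alpha_m$ is strictly increasing in $m$, we get $a=b=0$. Then $L$ annihilates every $p_m$, and $Lx=Lx^2=0$ gives $\psi=\phi=0$, a contradiction.

So the $\lambda_n$ are pairwise distinct, and Theorem \ref{T} applies to \eqref{final} for every $j\geq0$. \qed

\end{document}
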